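\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\DeclareMathOperator{\ch}{CH}
\DeclareMathOperator{\sed}{SED}
\DeclareMathOperator{\fdt}{FDT}

\title{Smallest Enclosing Disk Queries Using Splits and Merges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A smallest enclosing disk query on a planar set $S$ of $n$ points specifies an axis-aligned rectangle $Q$ and asks for the smallest disk covering $S\cap Q$.
With $O(n\log^2 n)$ preprocessing time and space, Buchin, Krallmann, and Staals answer such queries in $O(\log^4 n)$ deterministic time by nested searches in farthest-point Voronoi diagrams, and in $O(\log^{5/2}n\log\log n)$ expected time by adding a randomized dynamic program.
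We give a short proof of a bound that implies both results: the same preprocessing time and space suffice for a deterministic query time of $O(\log^2 n)$.
The algorithm repeatedly computes the smallest enclosing disk of a small sample, and updates the sample in constant time per canonical set.
\end{abstract}

\section{Introduction}

Consider a set $S$ of $n$ points in the plane.
Its \emph{smallest enclosing disk} $\sed(S)$ can be found in linear time, deterministically by Megiddo's algorithm~\cite{megiddo} or in expectation by Welzl's~\cite{welzl}.
Linear time is too slow when the question is asked over and over for different parts of the same data.
We therefore want to store $S$ in near-linear space so that, for any axis-aligned rectangle $Q$, we can find $\sed(S\cap Q)$ in polylogarithmic time.

\paragraph{Smallest enclosing disk queries.}
A range tree presents $S\cap Q$ as a union of $m=O(\log^2 n)$ preprocessed \emph{canonical sets}.
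The difficulty lies in combining them, since the disks of the individual sets do not determine the disk of their union.
Brass et al.~\cite{brass} turn the sets into convex polyhedra and search their intersection with a method of Eppstein~\cite{eppstein}.
This takes $O(\log^9 n)$ time per query.
Khare et al.~\cite{khare} observed that $O(\log n)$ canonical sets are enough, which gives $O(\log^6 n)$.

The best bounds we know of are due to Buchin, Krallmann, and Staals~\cite{bks}.
They cut the convex hull of $S\cap Q$ into sections, each from one canonical set, and search a centroid decomposition of a farthest-point Voronoi diagram for every section.
A step of this search is decided by edges of the diagram of $S\cap Q$, and these are found by further searches in all other sets.
The total is $O(m^2\log^2 n)=O(\log^4 n)$ time.
Using this procedure for the base cases of Eppstein's randomized dynamic program, they also obtain $O(\log^{5/2}n\log\log n)$ expected time.
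All of these structures take $O(n\log^2 n)$ preprocessing time and space.
For the variant in which the center must lie on a query line, Aronov et al.~\cite{afkr} combine $m$ sets in $O(m^2\log^2 n)$ time, again by nested searches.

\paragraph{Our results.}
We compute the smallest enclosing disk of the union of any $m$ preprocessed sets in $O(m\log n)$ deterministic time (Theorem~\ref{thm:union}).
This gives a query time of $O(\log^2 n)$ with $O(n\log^2 n)$ preprocessing time and space (Theorem~\ref{thm:main}), and hence both bounds of~\cite{bks}.
The proof never considers how the $m$ sets lie relative to one another.
It thus needs no hull sections and no Voronoi diagram of the union.
It also does without point location, nested searches, and randomization.

The idea is as follows.
We keep the convex hull of each set cut into a constant number of pieces, each stored as a binary tree of triangles.
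In one round we compute the smallest disk that covers the endpoints of all cuts.
In each set, the hull vertices missed by this disk belong to a single piece, and we split that piece in two.
Unless the disk is optimal, it misses one of the at most three points that define the optimum, and this point moves up one level in its tree.
After every four rounds we merge pairs of adjacent pieces to keep their number constant, which moves each of the three points down at most one level.
We gain four levels for every three that we lose, so the optimum appears within $O(\log n)$ rounds.

The ingredients have well-known origins.
Measuring progress on the points that define the optimum is the idea behind Clarkson's linear programming algorithms~\cite{clarkson}, and our loop can be read as a deterministic form of his reweighting.
The merge step is essentially the clustering step of Frederickson's topology trees~\cite{frederickson}.
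Replacing nested searches by steps that may later be undone goes back to Kirkpatrick and Snoeyink~\cite{ks}.
Like Buchin et al., we exploit that a farthest-point Voronoi diagram is a tree.
Our contribution is the combination of these ideas in Section~\ref{sec:query}.

\section{Preliminaries}

We work in the real RAM, and all disks are closed.
For a finite set $A$, we write $\ch(A)$ for the set of vertices of its convex hull.
A disk contains $A$ if and only if it contains $\ch(A)$.
As in~\cite{bks}, collinear triples and cocircular quadruples are excluded by assumption or by symbolic perturbation~\cite{sos}.
This matters only for Fact~\ref{fact:fdt}.

\begin{fact}[\cite{megiddo,welzl}]\label{fact:sed}
Every finite non-empty set $P\subset\mathbb R^2$ has a unique smallest enclosing disk, which can be computed deterministically in $O(|P|)$ time.
There is a set $B\subseteq P$ with $|B|\le 3$ and $\sed(B)=\sed(P)$.
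\end{fact}

\subsection{Canonical sets for range-aggregate queries}

The reduction to $O(\log n)$ canonical sets is due to Khare et al.~\cite{khare}.
We include a proof to keep the paper self-contained.

\begin{lemma}\label{lem:canonical}
In $O(n\log^2 n)$ time and space we can construct a family of subsets of $S$ of total size $O(n\log^2 n)$, together with their convex hulls, with the following property.
Given an axis-aligned rectangle $Q$, we can select in $O(\log^2 n)$ time $m=O(\log n)$ non-empty members $S_1,\dots,S_m$ such that
$\ch(S\cap Q)\subseteq S_1\cup\dots\cup S_m\subseteq S\cap Q$.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be balanced search trees whose leaves hold the distinct $x$-coordinates and the distinct $y$-coordinates of $S$, respectively.
For nodes $u\in X$ and $v\in Y$, let $S(u,v)$ consist of the points with $x$-coordinate in the subtree of $u$ and $y$-coordinate in the subtree of $v$.
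The non-empty sets $S(u,v)$ form our family.
Each point lies in $O(\log^2 n)$ of them.
For each $u$ we store a copy $Y_u$ of the upper part of $Y$ formed by the nodes $v$ with $S(u,v)\neq\emptyset$.
We sort $S$ lexicographically and distribute the sorted list down $X$, and then down every $Y_u$.
This produces all sets in sorted order in $O(n\log^2 n)$ time, and each convex hull then takes linear time~\cite{book}.

The $x$-range of $Q$ decomposes into the subtrees of nodes $u_1,\dots,u_a$ of $X$, and its $y$-range into those of nodes $v_1,\dots,v_b$ of $Y$, where both lists are in increasing order and $a,b=O(\log n)$.
The sets $S(u_i,v_j)$ partition $S\cap Q$, and we arrange them in an $a\times b$ table.
Every $v_j$ lies on or next to one of two search paths in $Y$.
Following these paths in each $Y_{u_i}$, we obtain pointers to all non-empty entries in $O(\log^2 n)$ time.

On each line $i-j=\mathrm{const}$ and on each line $i+j=\mathrm{const}$ of the table, select the first and the last non-empty entry.
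These are at most $4(a+b)$ sets.
If a point $p$ lies in an entry that is not selected, then both lines through this entry have non-empty entries on both sides of it.
Hence all four open quadrants around $p$ contain points of $S\cap Q$, and $p\notin\ch(S\cap Q)$.
\end{proof}

\subsection{Farthest-point Delaunay triangulations}

We use the dual of the farthest-point Voronoi diagram of a set $A$, the \emph{farthest-point Delaunay triangulation} $\fdt(A)$.
We need only the following about it.

\begin{fact}[\cite{agss}]\label{fact:fdt}
Let $|\ch(A)|\ge 3$.
Then $\fdt(A)$ is a triangulation of the convex hull of $A$ with vertex set $\ch(A)$, and the circumscribed disk of each of its triangles contains $A$.
Given $\ch(A)$ in cyclic order, $\fdt(A)$ can be computed deterministically in $O(|\ch(A)|)$ time.
\end{fact}

A \emph{diagonal} is an edge shared by two triangles.
As in any triangulation of a convex polygon, the triangles and diagonals are the nodes and edges of a tree, the \emph{dual tree}.
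Removing a diagonal $e$ from this tree leaves two components, which consist of the triangles on either side of the line through $e$.

The next lemma contains the geometry behind our algorithm.
It is a dual form of the known fact that a farthest-point Voronoi diagram can be split by two rays starting on one of its edges; see~\cite{blr,bks}.

\begin{lemma}\label{lem:side}
Let $e$ be a diagonal of $\fdt(A)$, let $\ell$ be the line through $e$, and let $D$ be a disk containing both endpoints of $e$.
In $O(1)$ time we can find an open halfplane bounded by $\ell$ that contains $A\setminus D$.
\end{lemma}

\begin{proof}
Let $E$ be the circumscribed disk of a triangle incident to $e$.
Then $A\subseteq E$ and $E\cap\ell=e$.
Let $E$ have center $c$ and radius $r$, and let $D$ have center $z$ and radius $\rho$.
The function
\[
g(x)=\bigl(\|x-z\|^2-\rho^2\bigr)-\bigl(\|x-c\|^2-r^2\bigr)
\]
is affine.
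It is positive on $E\setminus D$.
It is at most $0$ at the endpoints of $e$, and hence on all of $e$.
So the convex set $K=\{x\in E\mid g(x)>0\}$ contains $A\setminus D$ and avoids $\ell$, which means that it lies on one side of $\ell$.

To find this side, take a point $y$ that maximizes $g$ on $E$, namely $y=c+r(c-z)/\|c-z\|$, or $y=c$ if $c=z$.
If $K$ is non-empty, it contains $y$.
We thus return the side containing $y$, or either side if $y\in\ell$.
\end{proof}

\section{Answering a query by splitting and merging}\label{sec:query}

Section~\ref{sec:one} introduces two operations on the triangulation of a single set.
Section~\ref{sec:many} alternates between them to find the smallest enclosing disk of several sets, and Section~\ref{sec:together} applies the result to rectangles.

\subsection{Maintaining a partition for one set}\label{sec:one}

Fix a set $A$ with $|A|\le n$ and $|\ch(A)|\ge 3$.
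A \emph{door} of a set $C$ of triangles of $\fdt(A)$ is a diagonal between a triangle in $C$ and a triangle not in $C$.
We call $C$ a \emph{piece} if it is connected in the dual tree and has at most three doors.
In particular, every single triangle is a piece.

Every piece we use is stored as a record.
The record lists the doors of the piece, and points either to its only triangle or to two smaller pieces that partition it, its \emph{children}.
A piece is thus the root of a binary tree whose leaves are its triangles.
Records never change once they are created.

A \emph{partition} $\mathcal P$ is a list of pieces in which every triangle occurs exactly once; see Figure~\ref{fig:pieces}.
Contracting each piece in the dual tree gives the \emph{tree of pieces}, whose edges are the doors and whose degrees are at most three.
The \emph{depth} of a triangle in $\mathcal P$ is its depth in the binary tree of its piece.
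The \emph{sample} of $\mathcal P$ consists of the endpoints of all doors and the vertices of all pieces that are single triangles.
It has $O(|\mathcal P|)$ points.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.4,yscale=0.9]
\foreach \i in {0,...,11} {\coordinate (v\i) at ({30*\i}:2);}
\fill[gray!20] (v4)--(v5)--(v6)--(v7)--(v8)--cycle;
\draw[gray] (v0)--(v2)--(v4) (v4)--(v6)--(v8) (v0)--(v8) (v9)--(v11);
\draw (v0)--(v1)--(v2)--(v3)--(v4)--(v5)--(v6)--(v7)--(v8)--(v9)--(v10)--(v11)--cycle;
\draw[very thick] (v9)--(v0)--(v4)--(v8);
\foreach \i in {0,4,8,9} {\node[circle,fill,inner sep=1.8pt] at (v\i) {};}
\node[circle,draw,fill=white,inner sep=1.8pt,label=left:$s$] at (v6) {};
\node at (180:1.55) {$t$};
\draw[->,thick] (60:1.25)--(60:0.75);
\draw[->,thick] (315:1.65)--(315:1.15);
\draw[->,thick] (180:0.75)--(180:1.25);
\end{tikzpicture}
\caption{Sketch of a partition into four pieces, with its doors (bold) and its sample (black).
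If a disk contains the sample but misses $s$, all doors are directed towards the shaded piece.}
\label{fig:pieces}
\end{figure}

\begin{lemma}[Split]\label{lem:split}
Let $\mathcal P$ be a partition with $k$ pieces, and let $D$ be a disk containing its sample.
In $O(k)$ time we can compute a partition with at most $k+1$ pieces in which no depth has increased, and the depth of every triangle with a vertex outside $D$ has decreased by one.
\end{lemma}

\begin{proof}
Direct every door towards the side given by Lemma~\ref{lem:side}.
The tree of pieces has no cycle, so it has a \emph{sink}, a piece without outgoing doors.
Choose any sink and, unless it is a single triangle, replace it by its two children.
This increases no depth.

Suppose that a triangle $t$ has a vertex $s\notin D$, and let $C$ be the piece of $\mathcal P$ containing $t$.
Every door is directed towards the open side that contains $s$, which is the side on which $t$ lies.
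Thus all edges of the tree of pieces point towards $C$, and $C$ is the only sink.
Moreover, $C$ is not a single triangle, because $s$ is not in the sample.
So we replaced $C$ by its children, and the depth of $t$ decreased by one.
\end{proof}

\begin{lemma}[Merge]\label{lem:merge}
Let $\mathcal P$ be a partition with $k$ pieces.
In $O(k)$ time we can compute a partition with at most $\max\{1,7k/8\}$ pieces in which every depth has increased by at most one.
\end{lemma}

\begin{proof}
For $k=1$ we do nothing.
Otherwise we build the tree of pieces in $O(k)$ time, by letting each piece register at its doors.
Call a door \emph{good} if at least one of its two pieces has at most two doors.
The union of these two pieces has at most $2+3-2=3$ doors, so it is again a piece.

The tree of pieces has two more leaves than nodes of degree three.
Hence at least $k/2+1$ of its nodes have degree at most two.
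Root the tree anywhere.
Each such node other than the root has a good door to its parent, so there are at least $k/2$ good doors.

Greedily choose a maximal set of good doors no two of which share a piece.
Each chosen door excludes at most three others, so we choose at least $k/8$.
For each chosen door, replace its two pieces by their union, with these two pieces as its children.
\end{proof}

The same operation also does the preprocessing.
Let $h=\lfloor\log_{8/7}n\rfloor$.

\begin{corollary}\label{cor:initial}
Given $\ch(A)$ in cyclic order, in $O(|A|)$ time and space we can compute a partition of $\fdt(A)$ that consists of one piece and in which all depths are at most $h$.
\end{corollary}

\begin{proof}
Compute $\fdt(A)$ by Fact~\ref{fact:fdt}, start with the partition into single triangles, and apply Lemma~\ref{lem:merge} until one piece remains.
After $j$ applications there are at most $(7/8)^j|A|$ pieces.
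So there are at most $h$ applications, and their costs form a geometric series.
\end{proof}

\subsection{Finding the smallest enclosing disk for multiple sets}\label{sec:many}

Let $S_1,\dots,S_m$ be non-empty sets of at most $n$ points each.
Let $W_0$ contain two arbitrary hull vertices of each $S_i$, or its only point if $|S_i|=1$.
Then $W_0$ fully represents the sets with fewer than three hull vertices.
For every other set $S_i$ we maintain a partition $\mathcal P_i$, starting from the precomputed one of Corollary~\ref{cor:initial}, and we run Algorithm~\ref{alg:main}.
Since records never change, the precomputed partitions remain available for later queries.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{SplitAndMerge$(S_1,\dots,S_m)$}\label{alg:main}
\For{$\mathit{phase}=1,\dots,3h+1$}{
  \For{$\mathit{round}=1,\dots,4$}{
    $W\gets$ the union of $W_0$ and the samples of all $\mathcal P_i$\;
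    $D\gets\sed(W)$\;
    split every $\mathcal P_i$ with respect to $D$ (Lemma~\ref{lem:split})\;
  }
  merge every $\mathcal P_i$ (Lemma~\ref{lem:merge})\;
}
\Return{the largest disk $D$ computed in any round}\;
\end{algorithm}

\begin{theorem}\label{thm:union}
A planar point set whose convex hull is given can be preprocessed in linear time and space such that the following holds.
For any $m$ separately preprocessed non-empty sets $S_1,\dots,S_m$ of at most $n$ points each, we can compute $\sed(S_1\cup\dots\cup S_m)$ deterministically in $O(m\log n)$ time.
\end{theorem}

\begin{proof}
We preprocess by Corollary~\ref{cor:initial} and run Algorithm~\ref{alg:main}.

\emph{Running time.}
A partition that starts a phase with at most $28$ pieces has at most $32$ pieces after the four splits, and at most $\frac78\cdot 32=28$ after the merge.
Hence every partition has constant size throughout, and $|W|=O(m)$.
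By Fact~\ref{fact:sed} and Lemmas~\ref{lem:split} and~\ref{lem:merge}, each of the $O(\log n)$ phases takes $O(m)$ time.

\emph{Correctness.}
Let $P=\ch(S_1)\cup\dots\cup\ch(S_m)$, so that the disk we want is $D^*=\sed(P)$.
In every round we have $W\subseteq P\subseteq D^*$.
As $\sed(W)$ is unique, $D$ is either equal to $D^*$ or has a smaller radius.
It therefore suffices to show that $D=D^*$ in some round.
Assume for contradiction that $D$ is smaller in all rounds.

By Fact~\ref{fact:sed} there is a set $B\subseteq P$ with $|B|\le 3$ and $\sed(B)=D^*$.
Each $s\in B\setminus W_0$ is a vertex of some triangulation $\fdt(S_i)$.
Fix one such $i$, and fix a triangle $t_s$ of $\fdt(S_i)$ with vertex $s$.
Let $\Phi$ be the sum of the current depths of these at most three triangles in their respective partitions.
Initially $\Phi\le 3h$, and $\Phi$ is never negative.

In each round, $D$ is smaller than $\sed(B)$ and so misses some point $s\in B$.
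This point is not in $W_0$, since $W_0\subseteq D$.
By Lemma~\ref{lem:split}, the round decreases the depth of $t_s$ and increases no depth.
The four rounds of a phase thus decrease $\Phi$ by at least four.
By Lemma~\ref{lem:merge}, the merges at the end of the phase increase $\Phi$ by at most three.
After $3h+1$ phases we get $\Phi\le 3h-(3h+1)<0$, a contradiction.
\end{proof}

\subsection{Putting the data structure together}\label{sec:together}

It remains to apply Theorem~\ref{thm:union} to the canonical sets.

\begin{theorem}\label{thm:main}
Any set $S$ of $n$ points in the plane can be preprocessed in $O(n\log^2 n)$ time and space such that, for every axis-aligned rectangle $Q$, we can compute $\sed(S\cap Q)$, or report that $S\cap Q$ is empty, in $O(\log^2 n)$ worst-case time.
Both the preprocessing and the queries are deterministic.
\end{theorem}

\begin{proof}
Build the family of Lemma~\ref{lem:canonical} and preprocess each of its members as in Theorem~\ref{thm:union}.
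The total size of the family is $O(n\log^2 n)$, so this takes $O(n\log^2 n)$ time and space.

Given $Q$, select the sets $S_1,\dots,S_m$ of Lemma~\ref{lem:canonical} in $O(\log^2 n)$ time.
If $m=0$, then $S\cap Q$ is empty.
Otherwise their union contains $\ch(S\cap Q)$ and is contained in $S\cap Q$, so its smallest enclosing disk is $\sed(S\cap Q)$.
Theorem~\ref{thm:union} finds this disk in $O(m\log n)=O(\log^2 n)$ time.
\end{proof}

In particular, this proves the deterministic $O(\log^4 n)$ bound and the expected $O(\log^{5/2}n\log\log n)$ bound of~\cite{bks}.
For the former, Lemma~\ref{lem:canonical} is not even needed: with the $O(\log^2 n)$ canonical sets of an ordinary range tree, Theorem~\ref{thm:union} already gives $O(\log^3 n)$.

\end{document}
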